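\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\fc}{\mathfrak c}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ch}{ch}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{qn}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\begin{document}

\title[The Brauer algebra in large characteristic]{Kazhdan--Lusztig polynomials and the Brauer algebra in large characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that for every $c$ there is a bound $p_0(c)$ with the following property. In characteristic $p>p_0(c)$, all decomposition numbers of the Brauer algebra $B_n(\delta)$ with $n\leq cp$ and $\delta$ in the prime field are values of ordinary affine parabolic Kazhdan--Lusztig polynomials. The proof rests on a translation principle between affine Weyl groups of different ranks. This deletes runners from an abacus, or cups from a cup diagram, without changing the relevant intersection form.
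\end{abstract}

\maketitle

\section{Introduction and Motivation}

The Brauer algebra $B_n(\delta)$ plays for the orthogonal and symplectic groups the part that the symmetric group $\Sigma_n$ plays for the general linear group. Its standard modules are defined over any field, and the central problem in its representation theory is to find their composition factors.

Over $\mathbb C$, Cox, De Visscher and Martin \cite{CDM} developed an alcove geometry and a translation principle for $B_n(\delta)$, and asked whether the decomposition numbers are given by parabolic Kazhdan--Lusztig polynomials. Martin \cite{Ma} proved that they are; see also \cite{CD}. The other half of the problem posed in \cite{CDM} concerns fields of characteristic $p$.

Here explicit answers are known when $n<p$ \cite{Sh}, and more generally for partitions whose hook lengths are less than $p$ \cite{LT}. In general, the work of Donkin and Tange \cite{DT} and of Riche and Williamson \cite{RW} expresses the decomposition numbers through $p$-Kazhdan--Lusztig polynomials. These are defined by ranks of matrices modulo $p$, and no combinatorial recursion for them is known. Ordinary affine Kazhdan--Lusztig polynomials govern the Birman--Murakami--Wenzl algebra at a complex root of unity \cite{We,RS}. So the modular form of the question in \cite{CDM} is: when do these polynomials give the answer for $B_n(\delta)$? We shall prove

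\begin{thm}\label{main}
For each positive integer $c$ there is an integer $p_0(c)$ such that the following holds. Let the ground field have characteristic $p>p_0(c)$, let $\delta\in\mathbb F_p$, and let $n\leq cp$. Then for every standard module $\Delta_n(\lambda^T)$ and every simple module $D_n(\mu)$ of $B_n(\delta)$ we have
$$[\Delta_n(\lambda^T):D_n(\mu)]=n_{\lambda,\mu}(1),$$
where $n_{\lambda,\mu}$ is the affine parabolic Kazhdan--Lusztig polynomial defined in Section \ref{review}.
\end{thm}

The range is best possible up to logarithmic factors. Indeed, the decomposition matrix contains that of $\Sigma_n$, and Williamson's counterexamples \cite{Wi2} to the conjecture of James \cite{Ja} occur with $n=O(p(\log p)^2)$. We do not obtain an explicit value for $p_0(c)$.

Theorem \ref{main} resembles the theorem of Andersen, Jantzen and Soergel \cite{AJS} on Lusztig's conjecture. There the root system is fixed, whereas here its rank is at least $p$. There is also a difficulty that has no counterpart for $\Sigma_n$. The condition $n\leq cp$ bounds the $p$-weight of a partition, but the type $D$ geometry of \cite{CDM} is still present in rank of order $\sqrt p$. Thus the number of standard factors of a projective module is not bounded in terms of $c$. We will nevertheless reduce the theorem to finitely many cases, by showing that:
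\begin{enumerate}
\item a minimal counterexample involves only partitions with boundedly many corners;
\item it is then detected by an object built from a cup diagram by boundedly many sweeps across an abacus;
\item a runner, or the two ends of a cup, can be deleted from such an object without changing the relevant intersection form.
\end{enumerate}

In Section \ref{review} we restate the problem in the antispherical Hecke category. Section \ref{sites} introduces the abacus, and recovers the cup diagrams of \cite{CD,LT} in this setting. Steps (1) and (2) occupy Section \ref{runs}; the first adapts a method used by Fayers and Tan \cite{FT} for adjustment matrices. Step (3), in Section \ref{delete}, is the main point. It is in the spirit of the runner removal theorem of James and Mathas \cite{JM}, and its proof passes the deleted strands across the others using Rouquier complexes, a device borrowed from \cite{MMV}. The theorem is deduced in Section \ref{end}.

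\section{A review of Brauer algebras and the antispherical category}\label{review}

Let $k$ be algebraically closed of characteristic $p>2$, and let $\delta\in\mathbb F_p$. Let $m$ be the least integer with $m\geq\max(n,p)$ and $2m\equiv-\delta \pmod p$, and let $V$ be the natural module for $G=\mathrm{Sp}_{2m}(k)$. By \cite{DDH} we have $B_n(\delta)\cong\End_G(V^{\otimes n})$. So there is one simple module $D_n(\mu)$ for each indecomposable tilting summand $T_G(\mu)$ of $V^{\otimes n}$. Here $\mu$ runs over the $p$-regular partitions of $n,n-2,\ldots$, omitting $\emptyset$ if $\delta=0$. The modules $\Hom_G(\Delta_G(\lambda),V^{\otimes n})$ and $\Delta_n(\lambda^T)$ are reductions of the same simple module in characteristic zero, and hence (see \cite{DT})
\begin{equation}\label{dt}
[\Delta_n(\lambda^T):D_n(\mu)]=(T_G(\mu):\nabla_G(\lambda)).
\end{equation}

We need to separate the period of the alcove geometry from the characteristic. Let $e=2h+1$ be odd, and let $W$ be generated by the reflections of $\mathbb R^m$ in the hyperplanes $x_i\pm x_j\in e\ZZ$ and $x_i\in e\ZZ$. Let $W_f$ be the stabiliser of the origin. The fundamental alcove $A_0$ is given by $x_1>\cdots>x_m>0$ and $x_1+x_2<e$. It is preserved by $\omega:x_1\mapsto e-x_1$, and we put $\widetilde W=W\rtimes\langle\omega\rangle$.

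A \emph{weight} is a partition $\lambda$ with at most $m$ parts. Put $\rho=(m,\ldots,1)$, and let $w_\lambda\in W$ take $A_0$ to the highest alcove whose closure contains $\lambda+\rho$. If $\lambda+\rho$ and $\mu+\rho$ are $W$-conjugate, let $n_{\lambda,\mu}$ be the antispherical Kazhdan--Lusztig polynomial $n_{w_\lambda,w_\mu}$ for $(W,W_f)$. Otherwise set $n_{\lambda,\mu}=0$. Define ${}^pn_{\lambda,\mu}$ likewise from the $p$-canonical basis.

\begin{thm}[{\cite{RW}}]\label{rw}
If $e=p$ then $(T_G(\mu):\nabla_G(\lambda))={}^pn_{\lambda,\mu}(1)$, in any rank.
\end{thm}

Let $\cH$ be the Hecke category \cite{EW} of $W$ over $\ZZ_p$, extended by $\omega$. We use the realisation with coordinates $x_1,\ldots,x_m$ and null root $t$. The \emph{antispherical category} $\cN$ is the right $\cH$-module obtained by killing all $B_s\otimes X$ with $s$ a simple reflection in $W_f$. It is linear over $\ZZ_p[t]$, and its indecomposable objects $B_x$ are indexed, up to shift, by the minimal representatives of $W_f\backslash\widetilde W$. We need the following facts from the theory of light leaves \cite{EW,LW}.

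\textbf{(N1)} For $P\in\cN$, let $\Lambda_x(P)$ and $\Lambda^x(P)$ be the spaces of morphisms $B_x\to P$ and $P\to B_x$ of all degrees, modulo those factoring through objects $B_y$ with $y<x$. They are free over $\ZZ_p[t]$ of the same graded rank, with bases of light leaves. Composites of light leaves span the morphism spaces of $\cN$. Composition defines the \emph{intersection form} $\Lambda^x(P)\times\Lambda_x(P)\to\ZZ_p[t]$. Its rank modulo $(p,t)$ counts the shifts of $B_x$ that are summands of $P$, and its rank modulo $t$ gives the corresponding count over $\QQ_p$. For indecomposable objects the graded ranks are the polynomials ${}^pn$ over $\ZZ_p$, and $n$ over $\QQ_p$. An object is determined by its graded ranks.

\textbf{(N2)} Over $\QQ_p(t)$ the category becomes semisimple, with one simple object $Q_x$ for each $x$. The object $Q_x\otimes B_s$ is $Q_x\oplus Q_{xs}$ if $xs$ is a minimal representative, and is zero otherwise.

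\textbf{(N3)} Light leaves are triangular with respect to this decomposition, with products of roots and their inverses on the diagonal. Each root that occurs is a nonzero integer multiple $jt$. Suppose that $P$ is a summand of a Bott--Samelson object for which all these $j$ are prime to $p$. Then the determinant of each intersection form of $P$ is a unit times a power of $t$.

In what follows the integers $j$ will always be bounded in terms of $c$, and $p$ will be large, so (N3) will always apply.

We will also use a simple observation. Let $K$ be a finite standard parabolic subgroup, possibly extended by $\omega$, and let $\fc\in W_f\backslash\widetilde W/K$. Write $\Hom_\fc$ for morphisms modulo those factoring through objects supported on double cosets below $\fc$. Such objects are stable under the Hecke category of $K$. Hence the adjunctions in that category remain valid for $\Hom_\fc$.

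\section{Sites, steps and cup diagrams}\label{sites}

Regard the entries of $\lambda+\rho$ as the positions of $m$ \emph{beads}. A \emph{site} is a class $\pm j$ of positions modulo $e$, that is, a pair of runners of the abacus. There are $h$ ordinary sites, and the \emph{mirror site} $e\ZZ$. A bead at position $x$ on an ordinary site has \emph{level} $\lceil 2x/e\rceil$. The \emph{state} of such a site is the set of levels of its beads. A \emph{run} is a maximal interval of ordinary sites with the same state.

The \emph{type} of $\lambda$ records the number of beads on each site. Equivalently, it is the point $y$ of $\widetilde W(\lambda+\rho)$ with $h\geq y_1\geq\cdots\geq y_m\geq0$. Its stabiliser $W_J$ is parabolic, with one factor for each site, and we write $B_J$ for the object of $\cH$ indexed by its longest element. We picture the coordinates of $y$ as $m$ strands, bundled into sites, with a mirror at each end.

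One of $w_\lambda$ and $w_\lambda\omega$ takes $y$ to $\lambda+\rho$. If $x$ is that element, we write $T(\lambda)$, $\Lambda_\lambda$, $\Lambda^\lambda$ for $B_x$, $\Lambda_x$, $\Lambda^x$. For a sum $P$ of shifts of such objects of one type, set $\ch P=\sum_\lambda\operatorname{grk}\Lambda_\lambda(P)\cdot\lambda$. Juxtaposition will denote the product of singular Soergel bimodules \cite{Wi1}. Thus $P\otimes X$ is a sum of $|W_J|$ shifted copies of $PX$, where $J$ is the type at which they meet.

\subsection{Steps}
A \emph{step} of thickness $a$ is the bimodule that splits $a$ strands from a site and merges them with an adjacent site. The rule for multiplying by a Kazhdan--Lusztig element gives its effect on characters. It sends $\nu$ to $\sum v^{d(\nu,\nu')}\nu'$, summed over the weights $\nu'$ obtained by moving $a$ beads by one position from the first site to the second. Here $d(\nu,\nu')$ is the number of hyperplanes that the segment from $\nu+\rho$ to $\nu'+\rho$ leaves in the downward direction, minus the number that it reaches in the downward direction.

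There is also a step, involving $\omega$, that moves one bead across a position congruent to $e/2$. It obeys the same rule. Its version of thickness $a$ is the indecomposable bimodule indexed by the relative position in which $a$ beads have crossed. These steps, and those involving the mirror site, will be called \emph{mirror steps}. Every step of thickness $a$ is a summand of a product of $a$ \emph{thin} steps (those of thickness one). A \emph{path} through a product of steps is a sequence of weights contributing to its action on characters. Its \emph{degree} is the resulting power of $v$.

We call $\nu\to\nu'$ \emph{rising} if the beads that move all go up from one class $\tau-1$ to the class $\tau$ modulo $e$, and no stationary bead above one of them lies in either class. Then every hyperplane is met in the upward direction, so the step prolongs a reduced expression. This has the following standard consequence.

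\begin{lem}\label{rising}
Let $X$ be a product of steps admitting a rising path from $\nu$ to $\lambda$. Then $\lambda$ is the highest weight of $T(\nu)X$ and has coefficient $1$. In particular $T(\lambda)$ is a summand, and the intersection form at $\lambda$ is unimodular of rank one.
\end{lem}

Let $J$ be the type of the weight $0$, and let $d$ be the shortest element of the coset corresponding to $0$. No weight lies below $0$, so $T(0)=B_d\otimes B_J$. Call $Y\in\cH$ \emph{admissible} if it is a summand of a product of thin steps starting at this type. Then $T(0)Y=B_d\otimes Y$.

\begin{lem}\label{full}
For admissible $Y$ and $Y'$, every morphism $B_d\otimes Y\to B_d\otimes Y'$ in $\cN$ has the form $\mathrm{id}\otimes\phi$. Every summand of $T(0)Y$ has the form $T(0)Y''$ with $Y''$ a summand of $Y$.
\end{lem}
\begin{proof}
We have $\langle\lambda+\rho,\alpha^\vee\rangle\geq\langle\rho,\alpha^\vee\rangle$ for each weight $\lambda$ and positive root $\alpha$. So if the closure of $xA_0$ contains some $\lambda+\rho$, then every hyperplane separating $A_0$ from $dA_0$ also separates it from $xA_0$. Hence $x=dz$ with lengths adding.

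We may take $Y$ and $Y'$ to be tensor products of $\omega$'s and objects $B_I$, with each $I$ a type. We claim that $\Lambda_{dz}(B_d\otimes Y)$ is spanned by maps $\mathrm{id}\otimes\phi$ with $\phi:B_z\to Y$, and dually. Suppose that a factor $B_I$ is appended. The result is supported on cosets of $W_I$ that correspond to weights. On such a coset the new light leaves are built from the old ones along a reduced word for the longest element of $W_I$. This uses morphisms on the appended factors, together with the inclusion of $B_{xs}$ in $B_x\otimes B_s$ or the projection onto it, for $x<xs$ in the coset. As $x=dz$, these last maps can be replaced by those for $B_{zs}$ in $B_z\otimes B_s$. The claim follows by induction, and the first assertion follows by (N1). The second follows by lifting idempotents.
\end{proof}

\subsection{Crossings}
Let $F_\gamma$ be the Rouquier complex of a braid $\gamma$ \cite{Ro}. We write $\simeq$ for homotopy equivalence up to grading and homological shift. If $\gamma$ conjugates one set of braid generators to another, then $F_\gamma$ conjugates the corresponding Soergel bimodules in the same way. In particular, steps slide over and under other strands.

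The crossing, of either sign, of bundles of $a$ and $b\geq a$ strands is equivalent to a Rickard complex \cite{HRW}. Its terms are $R_0,\ldots,R_a$, where
\begin{equation}\label{rick}
\text{$R_s$ moves $s$ strands to the thicker bundle, and then $b-a+s$ strands back.}
\end{equation}
We use this only for bounded $a$ and $b$, so the statement over $\QQ$ is enough for large $p$.

\subsection{Plain weights}
Fix a multiple $z\geq e$ of $e/2$, which we call the \emph{central mirror}. The \emph{window} consists of the positions $x$ with $|x-z|<e/2$. Number the ordinary sites $1,\ldots,h$ from left to right, in order of distance from $z$. A site is \emph{plain} if its positions below the window are all occupied and those above are all vacant. A weight is plain if all its sites are.

A plain ordinary site is marked $\circ$, $\vee$, $\wedge$ or $\times$ according as neither, the lower, the upper or both of its positions in the window are occupied. If $z$ is an integer and is occupied, we write $\diamond$ to the left of site $1$.

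Given a plain weight $\nu$, match the symbols $\vee$ and $\wedge$ as opening and closing brackets, counting $\diamond$ as $\vee$. Join each matched pair by a \emph{cup}. Join the remaining $\wedge$'s in consecutive pairs from the left by \emph{curls}, leaving at most one over. For a set $E$ of cups and curls, let $\nu^E$ be obtained by interchanging $\vee$ and $\wedge$ at their ends, leaving $\diamond$ unchanged.

The central mirror and the first $j$ sites define a subgroup of $\widetilde W$ of type $B$. Its longest element $w_j$ is central in the corresponding braid group. Thus $K_j=F_{w_j}F_{w_{j-1}}^{-1}$ commutes with all bimodules that involve only the central mirror and the first $j-1$ sites. As a braid, $K_j$ takes site $j$ over the preceding sites, round the mirror, and back under them.

\begin{lem}\label{ops}
Suppose that all weights of $P$ are plain. Each of the following operations takes $P$, up to $\simeq$, to an object of $\cN$, with the stated effect on characters.
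\begin{enumerate}
\item[(i)] If the state of one site contains that of a neighbour in every weight of $P$, then their crossing interchanges them.
\item[(ii)] A thin step replaces $\times\circ$ or $\circ\times$ by ${\vee}{\wedge}+v\,{\wedge}{\vee}$. If $z$ is a vacant integer, a thin step replaces $\times$ on site $1$ by ${\diamond}{\wedge}+v\,{\diamond}{\vee}$.
\item[(iii)] If there is no $\diamond$ and site $1$ is marked $\vee$ or $\wedge$, then $K_1$ interchanges these two marks.
\end{enumerate}
\end{lem}
\begin{proof}
In (i) the terms $R_s$ with $s>0$ kill $P$, and $R_0$ has a single path, of degree zero, from each weight. Part (ii) is a count of hyperplanes. For example, let $z=Ne$. Below the window there are $2N-1$ beads on site $1$ and $N-1$ on the mirror site. So a bead moving down from $z+1$ leaves $2N$ hyperplanes and reaches $2N-1$.

For (iii), use double cosets for the subgroup defined by the central mirror and site $1$. The coset $\fc$ of a plain weight of this type contains just two weights $\nu,\nu'$ of the type, differing in the mark on site $1$. We claim that $\Hom_\fc$ vanishes between $T(\nu)$ and $T(\nu')$. If $z$ is not an integer, this holds because they lie in different cosets of $W$ in $\widetilde W$. Otherwise let $\xi$ be the weight in $\fc$ beginning $\diamond\circ$. A thin step sends $\xi$ to $\nu+\nu'$, both in degree zero, by the same count as before. By (N3) both $T(\nu)$ and $T(\nu')$ split off. Hence neither has the other weight in its character, which proves the claim.

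Now work modulo lower cosets. As $K_1$ is invertible, $T(\nu)K_1$ is an indecomposable complex with no endomorphisms of nonzero homological degree. By the claim, its minimal form involves only one indecomposable object, and it therefore has a single term. By (N2) this is a shift of $T(\nu')$. The same holds with $\nu$ and $\nu'$ exchanged. The two shifts agree, because $F_{w_1}$ commutes with the step from $\xi$ (or, if $z\notin\ZZ$, with the step exchanging $\nu$ and $\nu'$). They can be read off from (N2) and from characters, so they do not depend on the other sites.

By adjunction, $\Hom_\fc(T(\nu),PK_1)$ has cohomology in a single homological degree, the same for all $\nu$. So does $\Hom_\fc(PK_1,T(\nu))$. A summand $T(\nu)$ of the last or first term of the minimal form of $PK_1$ gives a nonzero class in one of these complexes. Hence that form has just one term.
\end{proof}

The character formula in the next result is the familiar one for Hermitian symmetric pairs; compare \cite{CD,LT,BDHN}.

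\begin{prop}\label{cups}
Let $\nu$ be plain.
\begin{enumerate}
\item[(i)] We have $\ch T(\nu)=\sum_Ev^{|E|}\nu^E$.
\item[(ii)] Suppose that every $\vee$ and $\wedge$ in an interval of sites lies on a cup within that interval. Then $T(\nu)\simeq T(\nu')\Gamma$, where $\nu'$ has only $\circ$ and $\times$ in the interval, and the complex $\Gamma$ involves only these sites. For an initial interval the same holds with curls and a matched $\diamond$ allowed. In that case $\Gamma$ may involve the central mirror, and $\nu'$ has no $\diamond$.
\item[(iii)] We have $T(\nu)\cong T(0)Y_\nu$, where $Y_\nu$ is admissible and uses no step at the other mirror.
\end{enumerate}
\end{prop}
\begin{proof}
If $\nu$ has no $\wedge$ then it is the smallest weight of its type, and $\ch T(\nu)=\nu$. In general we construct an object with the character in (i) by induction. An innermost cup is created by Lemma \ref{ops}(ii) and (i). If there are no cups, the first $\wedge$ is obtained from a $\vee$ by Lemma \ref{ops}(iii) and (i). This turns a cup into the first curl, if there is one. An object with this character is indecomposable. Applying the same procedure only within the interval gives (ii).

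For (iii), add the boxes of $\nu$ row by row. The beads that move stay in the window, so this path is rising. Now use Lemmas \ref{rising} and \ref{full}.
\end{proof}

\section{Reduction to weights with few runs}\label{runs}

In this section $e$ is large, $3e/4<m\leq ce$, and $z$ is the multiple of $e/2$ nearest to $m$. \emph{Bounded} means bounded in terms of $c$ alone. A weight of size at most $ce$ has bounded levels. It also has boundedly many sites that are not plain, since each gives a Frobenius coordinate of at least $e/4-1$. It has boundedly many runs if and only if it has boundedly many distinct parts.

Write $T_0(\lambda)$ for the indecomposable objects over $\QQ_p$. We say that $\mu$ is \emph{bad}, with \emph{witness} $\lambda\neq\mu$, if a shift of $T_0(\lambda)$ is a summand of $\QQ_p\otimes T(\mu)$. Then $|\lambda|\leq|\mu|$. By self-duality, $\lambda$ occurs in $\ch T(\mu)$ in some degree at most zero.

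\begin{lem}\label{minimal}
If there is a bad weight of size at most $ce$, then there is one with boundedly many runs.
\end{lem}
\begin{proof}
Choose a bad $\mu$ with $|\mu|$ minimal. Subject to this, minimise $\sum_j jk_j$, where $k_j$ is the number of beads on site $j$. Let $\lambda$ be a witness. Consider two adjacent sites that are plain in both weights. We claim that their marks in $\mu$ are none of
$$\circ\wedge,\qquad {\vee}\times,\qquad {\vee}\circ,\qquad \times\wedge,\qquad\circ\times,\qquad{\vee}{\wedge}.$$
Otherwise let $\mu'$ be obtained by interchanging the marks or, in the last case, by replacing them with $\times\circ$. By the choice of $\mu$, the weight $\mu'$ is not bad.

Let $\Theta$ be the step from $\mu'$ to $\mu$, and use double cosets for the symmetric group on the two sites. On the coset of $\mu$, the character of $T(\mu')\Theta$ is $\mu$, together with one lower weight in degree one in the last case. Hence $T(\mu)$ is a summand, and so a shift of $T_0(\lambda)$ is a summand of $T_0(\mu')\Theta$. By self-duality $\lambda$ is not in the coset of $\mu$.

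Let $\fc$ be the coset of $\lambda$ and $\Theta^*$ the adjoint step. By adjunction $T_0(\lambda)\Theta^*$ is nonzero on $\fc$, so it has a summand $T_0(\lambda')$, up to shift, with $\lambda'$ in $\fc$. This is then a summand of $T_0(\mu')\Theta\Theta^*$. By the $\mathfrak{sl}_2$ relations, $\Theta\Theta^*$ is a sum of shifts of the identity and of terms passing through types in which the two sites differ by at least three beads. As the sites are plain in $\lambda$, the coset $\fc$ contains no weight of such a type. By adjunction again, these terms cannot contribute $T_0(\lambda')$. So $\lambda'=\mu'$, a contradiction.

It follows that on an interval of sites that are plain in both weights, $\mu$ reads $\wedge^a\times^b\circ^{b'}\vee^{a'}$ for some exponents. There are boundedly many other sites.
\end{proof}

A \emph{sweep} is a product of steps of one thickness, one for each adjacent pair in an interval of ordinary sites, all moving beads in the same direction. We allow two kinds. In a \emph{forward} sweep the steps are thin, and each interior site first receives a bead and then passes one on. In a \emph{backward} sweep each interior site first passes beads on and then receives. A \emph{move} is a sweep or a single mirror step.

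\begin{lem}\label{stat}
Consider a path through a sweep, and an interior site $j$. Suppose that $j$ and its two neighbours have the same state, either before the sweep or after it. Then the beads entering $j$ have the same levels as those leaving it. So the state of $j$ is unchanged, and $j$ contributes zero to the degree.
\end{lem}
\begin{proof}
Let $S$ be the common state after the sweep, and let $M$ and $M'$ be the sets of levels entering and leaving $j$. In a forward sweep $M$ is disjoint from the final state $S$ of the previous site, and $M\subseteq S\cup M'$. In a backward sweep $M'$ lies in the final state $S$ of the next site, and is disjoint from $S\setminus M$. In either case $M=M'$. The hyperplanes left and reached at $j$ then correspond, with the same directions. If the states agree before the sweep, reverse the path.
\end{proof}

\begin{lem}\label{word}
Let $\mu$ be $e$-regular, of size at most $ce$, with boundedly many runs. Then there is a rising path to $\mu$, through boundedly many moves, from a plain weight $\mu_0$ with boundedly many runs.
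\end{lem}
\begin{proof}
We construct the path in reverse, and begin by shortening the columns. Group the beads of the nonzero rows into blocks of consecutive positions, numbered from the top. Let block $j$ have lowest position $u_j$ and length $l_j\leq e-1$, and let there be $g_j\geq1$ vacancies between it and the next block. Put $n_1=0$ and
$$n_{j+1}=n_j+\lceil(l_{j+1}+g_j)/e\rceil.$$
Then $n_{j+1}-n_j\leq g_j$, and $u_j+en_j$ is nondecreasing in $j$. Let the bead of block $j$ that starts at position $x$ move down by one at each of the times
$$x+en_j+(e-1)i\qquad(i=0,1,2,\ldots)$$
until its row is empty.

These moves are legal. Within a block, each bead moves just after the one below it. The $i$th move of the lowest bead of block $j$ requires move $i-g_j$ of the top bead of block $j+1$, which comes earlier because $n_{j+1}-n_j\leq g_j$.

The position of a bead is congruent modulo $e$ to the time of its next move. When a bead moves at time $\tau$, the next move of every higher bead is at a time in $[\tau,\tau+e-2]$. So no higher bead lies in the class $\tau-1$, and all those in the class $\tau$ move with it. Thus each reversed step is rising.

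Stop when every row has lost $5c$ boxes or is empty. This takes a bounded multiple of $e$ units of time, during which the number of moving beads changes boundedly often. So the reversed steps form boundedly many backward sweeps and mirror steps. The first column now has length less than $e/5$.

Next we shorten the rows. While the first row is longer than $e/5$, the top block has fewer than $5c$ rows. Shorten these one at a time, from the bottom, all by the same amount. Take this amount as large as possible subject to being at most $e/2$, leaving a partition, and leaving length at least $\lfloor e/5\rfloor$. All higher beads are within distance less than $e$ of the moving bead, so the reversed steps are rising. Boundedly many forward sweeps and mirror steps bring the first row down to length at most $e/5$. As $|m-z|\leq e/4$, the resulting weight is plain. It has boundedly many distinct parts.
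\end{proof}

\begin{defn}
A \emph{problem of complexity $C$} consists of the following data, for some $e$, $m$ and central mirror $z$ with $e\leq z\leq Ce$:
\begin{enumerate}
\item a weight $\lambda$, and plain weights $\mu_0$ and $\lambda_0$;
\item products $X$ and $A$ of at most $C$ moves, from the types of $\mu_0$ and $\lambda_0$ respectively to that of $\lambda$, such that $A$ admits a rising path from $\lambda_0$ to $\lambda$;
\item a set of at most $C$ \emph{special} sites, including $1$, $h$ and the ends of all sweeps.
\end{enumerate}
On each \emph{stretch} (maximal interval of non-special sites), we require all sites of $\lambda$, $\mu_0$ and $\lambda_0$ to have one common state. The \emph{form} of the problem is the intersection form of $T(\mu_0)X$ at $\lambda$. The problem is \emph{bad} if this form has different ranks modulo $t$ and modulo $(p,t)$.
\end{defn}

\begin{prop}\label{toproblem}
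Let $e\leq m\leq ce$. If there is a bad weight of size at most $ce$, then there is a bad problem of bounded complexity.
\end{prop}
\begin{proof}
Take $\mu$ as in Lemma \ref{minimal}, with witness $\lambda$. Insert a new site with no beads, replacing $e$ by $e+2$ and keeping all levels. This does not change the Coxeter group or the elements $w_\lambda$ and $w_\mu$. Each bead moves a bounded distance, so after enlarging $c$ our standing assumptions still hold. Both weights are now $e$-regular.

Let $\mu_0$ and $X$ be given by Lemma \ref{word}. By Lemma \ref{rising}, $T(\mu)$ is a summand of $T(\mu_0)X$. So by (N1) the two ranks of the form at $\lambda$ differ. Moreover there is a path through $X$ from some $\mu_0^E$ to $\lambda$ whose degree is at most $-|E|$.

We claim that each move contributes a bounded amount to this degree. This is clear for a mirror step, so consider a sweep. Every weight on the path has size at most $|\mu|$, so boundedly many sites fail to be plain before or after the sweep. These sites and the two end sites contribute a bounded amount. Any other site is either unchanged, and contributes zero, or has $\vee$ and $\wedge$ exchanged. In the latter case the moving set exchanges one level of the window for the other. So along an interval of such sites the two kinds of exchange alternate, and consecutive ones make opposite contributions. This proves the claim.

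Hence $|E|$ is bounded. By Lemma \ref{stat}, a move applied to a weight with boundedly many runs changes boundedly many sites. Thus $\lambda$ differs from $\mu_0$ at boundedly many sites. We can therefore apply Lemma \ref{word} to $\lambda$ to obtain $\lambda_0$ and $A$, and $\lambda_0$ also differs from $\lambda$ at boundedly many sites. Take the special sites to be those where these weights disagree, together with the ends of runs and of sweeps.
\end{proof}

\section{A translation principle between different ranks}\label{delete}

Fix a problem of complexity $C$, with $h$ and $p$ large in terms of $C$. Call a site \emph{deep} if its distance from every special site exceeds $C+5$. By Lemma \ref{stat}, we have:
\begin{itemize}
\item[$(*)$] Along any path through $X$ or $A$ that ends at $\lambda$, the weights between the moves agree with $\lambda$ at all sites within distance four of a deep site.
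\end{itemize}

\begin{lem}\label{select}
There is a set $D$ of sites of one of the following kinds, in which all sites mentioned are deep.
\begin{enumerate}
\item[(a)] $D=\{a\}$, where $a$ is marked $\circ$ or $\times$, or is an unmatched $\vee$ in both $\mu_0$ and $\lambda_0$.
\item[(b)] $D=\{a,b\}$ is a cup of $\mu_0$ with $a<b$, and $\{a,b'\}$ is a cup of $\lambda_0$ for some $b'$ in the same stretch as $b$.
\item[(c)] $D=\{a,a+1\}$ is a curl of $\mu_0$, and either $D$ or $\{a+1,a+2\}$ is a curl of $\lambda_0$.
\end{enumerate}
\end{lem}
\begin{proof}
Some stretch is long. If it is marked $\circ$ or $\times$ we are in case (a), so suppose not. For a plain weight, let the \emph{height} of a site be the number of opening brackets minus the number of closing brackets up to and including that site. Heights change by at most one from site to site, and are monotone on each stretch. The heights for $\mu_0$ and $\lambda_0$ differ by at most $2C+1$.

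Choose a site in the long stretch whose height in $\mu_0$ is far, in terms of $C$, from that of every special site. Every site of roughly this height is then deep. The partner of a bracket is found at the nearest return to its height, to the right for $\vee$ and to the left for $\wedge$. The stretch in which this happens depends only on which special sites are higher than the chosen one. So either the chosen site is matched in both weights, with partners in the same stretch, or it is unmatched in both.

An unmatched $\vee$ gives (a). An unmatched $\wedge$ lies among other unmatched $\wedge$'s, which gives (c). A matched $\vee$ gives (b). For a matched $\wedge$, apply the argument to its partner in $\mu_0$.
\end{proof}

Delete the sites in $D$, with their beads, from all three weights, and shorten the sweeps that pass them. Keep all levels fixed. This gives a problem of complexity $C$ with smaller $e$ and $m$, whose data we denote with bars. In particular $\bar A$ still admits a rising path. By $(*)$, Lemma \ref{stat} and Proposition \ref{cups}(i), deleting these sites is a bijection between the paths to $\lambda$ in $T(\mu_0)X$ and the paths to $\bar\lambda$ in $T(\bar\mu_0)\bar X$. It preserves degrees, as a deleted cup or curl never lies in $E$. Hence
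\begin{equation}\label{ranks}
\operatorname{grk}\Lambda_\lambda(T(\mu_0)X)=\operatorname{grk}\Lambda_{\bar\lambda}(T(\bar\mu_0)\bar X).
\end{equation}

To compare the two forms, we put the strands of $D$ back as \emph{spectators}. They pass over all the other strands, except that in case (c) those of site $a$ pass under. Fix a reference position for them, at least four strands from either end.

\begin{lem}\label{iota}
There is a monoidal functor $\iota:\bar\cH\to K^b(\cH)$ with the following property. If a braid $\gamma$ slides the spectators clear of a set $I$ of generators, then on the subcategory generated by $I$ the functor $\iota$ is isomorphic to the inclusion conjugated by $F_\gamma$.
\end{lem}
\begin{proof}
Suppose that such a sliding braid conjugates $s$ to $s'$. There is a unique isomorphism from the conjugate of $B_s$ to $B_{s'}$ that respects the dot maps to the unit object. These isomorphisms carry the other generating morphisms of \cite{EW} to the corresponding generators. Indeed, each generator spans its morphism space in its degree, and the scalar is fixed by composing with dots. By uniqueness, the isomorphisms are compatible with composition of braids.

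Define $\iota$ on each generating object and morphism by sliding the spectators clear of the colours involved. By the above this does not depend on the choice of braid. Only the simple reflection straddling the reference position is affected. Each defining relation involves at most three colours, and the spectators can be slid clear of these simultaneously. So the relations hold.
\end{proof}

We will freely slide the spectators between consecutive factors of a product. When they sit in the positions $D$, a step that passes one of them is sent by $\iota$ to the complex in which the moving strands cross it. The other steps are unchanged.

Let $\kappa$ be the weight $\bar0$ with the spectator sites appended on the right. They carry the mark of $a$ in case (a), and the marks $\times\circ$ in cases (b) and (c). Define a complex $\Sigma$ as follows. In case (a) it is trivial. In case (b) it is the step creating a cup from $\times\circ$. In case (c) it is this step followed by $K_{\bar h+1}$.

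The weight $\kappa$ is the smallest of its type, so $T(\kappa)$ is the tensor product of a Rouquier complex, an object supported on the spectators, and $B_{\bar J}$. As $\Sigma$ commutes with $B_{\bar J}$, we can write $T(\kappa)\Sigma$, with the spectators slid to the reference position, as $Z\otimes\iota(B_{\bar J})$. For admissible $Y\in\bar\cH$ put
$$\Phi(Y)=Z\otimes\iota(Y),$$
with the spectators finally slid to the positions $D$. This is functorial in $Y$ for a fixed final type.

\begin{lem}\label{bulk}
We have $\Phi(Y_{\bar\mu_0})\simeq T(\mu_0)$ and $\Phi(Y_{\bar\lambda_0})\simeq T(\lambda_0)F_\beta$, where $\beta$ is a product of crossings of deep sites within one stretch.
\end{lem}
\begin{proof}
With the spectators on the right, $\iota(Y_{\bar\mu_0})$ is just $Y_{\bar\mu_0}$, and this commutes with $\Sigma$. By comparing characters, $T(\kappa)Y_{\bar\mu_0}\cong T(\nu)$, where $\nu$ is $\bar\mu_0$ with the same marks appended. It remains to apply $\Sigma$ and slide the spectators into place.

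In case (a), a site marked $\circ$ or $\times$ slides by Lemma \ref{ops}(i). A $\vee$ has to pass only complete cups, unmatched $\vee$'s and the marks $\circ$ and $\times$. By Proposition \ref{cups}(ii) we may let it pass before the cups are created, and then Lemma \ref{ops}(i) applies again.

In case (b), first slide the pair $\times\circ$ to the position of $b$, and then create the cup. Its left end has to pass the sites between $a$ and $b$. By Proposition \ref{cups}(ii) it may do so while they are all marked $\circ$ or $\times$. The result has the character of $T(\mu_0)$.

In case (c), the braid $K_{\bar h+1}$ brings site $a$ back under the other sites, and we then slide it to the left under those lying beyond $D$. These crossings cancel. So the whole braid slides the pair over those sites, and then takes site $a$ round the sites to its left and the mirror. The last operation is $K_a$. It commutes with the complex $\Gamma$ of Proposition \ref{cups}(ii) for the initial interval, so we may suppose that this interval has only the marks $\circ$ and $\times$. By Lemma \ref{ops}(i) and (iii), the cup on $D$ then becomes a curl. Again we obtain the character of $T(\mu_0)$.

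The same argument applies to $\lambda_0$, with the spectators placed at the ends of its own cup or curl. The braid $\beta$ moves them from there to $D$.
\end{proof}

The functors $\Lambda_\lambda$ and $\Lambda^\lambda$ are additive, so we may apply them termwise to a complex and take cohomology. The intersection form passes to cohomology.

\begin{lem}\label{honest}
Up to shift, the cohomology of $\Lambda_\lambda$ and $\Lambda^\lambda$ on $\Phi(Y_{\bar\mu_0}\bar X)$, with its pairing, is the intersection form of $T(\mu_0)X$ at $\lambda$. The same holds for $\Phi(Y_{\bar\lambda_0}\bar A)$ and $T(\lambda_0)A$.
\end{lem}
\begin{proof}
Use Lemma \ref{bulk}, and expand by \eqref{rick} each crossing of $r$ moving strands with a spectator site of $b$ strands. The term $R_1$ in a forward sweep, and the term $R_0$ in a backward sweep, restore exactly the two steps of the original sweep at that site. It is enough to show that no other choice of terms admits a path to $\lambda$.

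Consider the last sweep in which another term is chosen. By $(*)$, the spectator and its neighbours have a common state $S$ after this sweep. In a forward sweep, look at the first crossing with the term $R_0$. The incoming bead stays on the spectator site, so its level is in $S$. But this level is absent from the site it has left, a contradiction. In a backward sweep, look at the last crossing with a term $R_s$, $s>0$. The $r$ outgoing beads end on the next site, so their levels lie in $S$. The spectator retains $b-r+s$ beads with levels different from these. This is impossible, as $|S|=b$.

The latter argument, with $r=b$, shows that each crossing in $\beta$ may be replaced by the identity.
\end{proof}

\begin{lem}\label{generic}
Let $Y$ be admissible and end at the type of $\bar\lambda$. Over $\QQ_p(t)$ there are isomorphisms
$$\Lambda_{\bar\lambda}(B_{\bar d}\otimes Y)\cong H^*\Lambda_\lambda(\Phi(Y)),\qquad
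\Lambda^{\bar\lambda}(B_{\bar d}\otimes Y)\cong H^*\Lambda^\lambda(\Phi(Y)),$$
which are natural in $Y$ and preserve the pairings.
\end{lem}
\begin{proof}
Work in the semisimple categories of (N2). A minimal representative $x$ is determined by the sequence of levels of its strands. The complex $F_s^{\pm1}$ sends $Q_x$ to a shift of $Q_{xs}$, or of $Q_x$ if $Q_x\otimes B_s=0$. The latter happens when $s$ exchanges two strands of equal level, or reflects a strand of level one in the origin.

Let $Z_0=Z\otimes\iota(F_{\bar d})^{-1}$, where $\iota(F_{\bar d})$ is the Rouquier complex of $\bar d$ with the spectators added. Then $Z_0$ is a sum of shifts of distinct $Q_x$, in each of which all strands other than the spectators have level one. So $Z_0\otimes\iota(B_s)=0$ for each simple reflection $s\in\bar W_f$. Thus $Z_0\otimes\iota(-)$ factors through a functor $\Psi$ on $\bar\cN$.

As $B_{\bar d}\otimes Y\cong Q_{\bar d}\otimes Y$, we have $\Psi(B_{\bar d}\otimes Y)\cong Z\otimes\iota(Y)$, naturally in $Y$. By (N2) and induction, $\Psi(Q_{\bar x})\cong Z_0\otimes\iota(F_{\bar x})$. This is a sum of shifts of distinct simple objects, whose levels away from the spectators are those of $\bar x$. So after the final slide, the simple object indexed by $\lambda$ occurs once in the image of that indexed by $\bar\lambda$, and in no other image. The lemma follows by taking multiplicity spaces.
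\end{proof}

\begin{thm}\label{trans}
Deleting the sites in $D$ does not change the form of a problem, up to isomorphism over $\ZZ_p[t]$.
\end{thm}
\begin{proof}
Put $Y=Y_{\bar\mu_0}\bar X$ and $Y'=Y_{\bar\lambda_0}\bar A$. By Lemmas \ref{honest} and \ref{generic}, for each of these objects the barred and unbarred intersection forms are defined on lattices in the same pair of vector spaces.

By Lemma \ref{rising}, both forms for $Y'$ are unimodular of rank one. So after rescaling the two natural isomorphisms in Lemma \ref{generic} by mutually inverse scalars, we may suppose that the lattices for $Y'$ coincide. Let $u$ generate $\Lambda_{\bar\lambda}(B_{\bar d}\otimes Y')$.

Take $w\in\Lambda_{\bar\lambda}(B_{\bar d}\otimes Y)$. As $T(\bar\lambda)$ is a summand of $B_{\bar d}\otimes Y'$, some morphism takes $u$ to $w$. By Lemma \ref{full} it has the form $\mathrm{id}\otimes\phi$. Then $\Phi(\phi)$ is defined over $\ZZ_p[t]$, and by naturality it also takes $u$ to $w$. Hence
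$$\Lambda_{\bar\lambda}(T(\bar\mu_0)\bar X)\subseteq\Lambda_\lambda(T(\mu_0)X),$$
and similarly for $\Lambda^{\bar\lambda}$ and $\Lambda^\lambda$.

The two Gram matrices are therefore related by $\bar G=M'GM$, where $M$ and $M'$ are square matrices over $\ZZ_p[t]$. By (N3) and \eqref{ranks}, both $\det G$ and $\det\bar G$ are units times the same power of $t$. So $M$ and $M'$ are invertible.
\end{proof}

\section{Decomposition numbers in large characteristic}\label{end}

\begin{thm}\label{pkl}
For each $c$ there is an integer $p_1(c)$ such that
$${}^pn_{\lambda,\mu}=n_{\lambda,\mu}$$
whenever $p>p_1(c)$, $e\geq3$ is odd, $e\leq m\leq ce$ and $|\mu|\leq ce$.
\end{thm}
\begin{proof}
For a given element of a given affine Weyl group, the $p$-canonical and Kazhdan--Lusztig basis elements agree for all but finitely many $p$ \cite[Proposition 4.2]{JW}. So we may assume that $e$ is large in terms of $c$.

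Suppose that $\mu$ is bad. By Proposition \ref{toproblem} there is a bad problem whose complexity $C$ depends only on $c$. Deletion preserves the complexity, so by repeated use of Theorem \ref{trans} we obtain a bad problem in which $h$ is bounded in terms of $c$. All weights of $T(\mu_0)X$ have bounded levels, so the rank is now bounded too. Hence the summands of $T(\mu_0)X$ are indexed by elements from a finite list, in finitely many groups, depending only on $c$. For large $p$ all of them remain indecomposable over $\QQ_p$. By (N1) the problem is then not bad, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $e=p$. The rank chosen in Section \ref{review} satisfies $p\leq m\leq(c+1)p$. So the result follows from \eqref{dt}, Theorem \ref{rw} and Theorem \ref{pkl}, with $p_0(c)=p_1(c+1)$.
\end{proof}

The multiplicity $[\Delta_n(\lambda^T):D_n(\mu)]$ is independent of $n$ whenever it is defined, by exactness of localisation. Thus Theorem \ref{main} determines the columns with $|\mu|\leq cp$ in the decomposition matrix of $B_n(\delta)$ for every $n$. Theorem \ref{pkl} also shows that the tilting modules $T_G(\mu)$ with $|\mu|\leq cp$ have Kazhdan--Lusztig characters, although the Coxeter number of $G$ exceeds $p$.

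The examples of \cite{Wi2} show that $p_0(c)$ must grow at least exponentially in $\sqrt c$. Our argument gives no comparable upper bound, which leaves

\begin{qn}
Is there an $\epsilon>0$ such that the formula in Theorem \ref{main} holds for all $n\leq p(\log p)^\epsilon$, when $p$ is large?
\end{qn}

\end{document}
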